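\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\sinc}{\operatorname{sinc}}

\title{\bf Convexity of the Energy in Lieb's Simple Equation for the Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the convexity conjecture of Carlen, Jauslin, and Lieb. Lieb's simple
equation is a nonlinear convolution equation that predicts the ground-state
energy per particle $e$ of a Bose gas of density $\rho$. For every repulsive
radial potential in $L^1(\R^3)\cap L^2(\R^3)$, the predicted energy per unit
volume $\rho\,e(\rho)$ is real analytic and has a strictly positive second
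derivative at all densities. Convexity was previously known only at low density.
The equation can be read as the steady state of an information-percolation
model whose entry distribution is endogenous.
\end{abstract}

\section{Introduction}

We show that the energy per unit volume predicted by Lieb's simple equation for
the Bose gas is a strictly convex function of the density. There is no
restriction on the density or on the strength of the repulsion. Convexity says
that the pressure rises when the gas is compressed. The many-body system has this
property, but the simple equation comes from it by uncontrolled approximations
and does not inherit the property in any evident way.

The unknown in the equation is a pair correlation function. After normalization,
it is the stationary distribution of a population whose members meet in pairs and
add their types, and are replaced over time by new entrants. The distribution of
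entrants is the potential, screened by the correlation function itself. A scalar
consistency condition ties the density to the energy.

We study the volume per particle as a function of the energy. Its second
derivative consists of a direct effect and a feedback effect, the latter coming
from the curvature of the convolution term. Neither effect has an obvious sign,
and for a strong potential at high density there is no small parameter.

Our proof rests on a first-order dominance result. Under several natural weights,
one minus the Fourier transform of the stationary distribution dominates a Beta
random variable whose parameters do not depend on the potential. This implies
that the solution of the linearized equation is pointwise comparable to the
solution of the equation itself, with universal constants. The direct effect is
then at least a fixed fraction of a positive energy, up to controlled errors. The
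feedback effect is smaller, because the entry distribution is radial and cannot
be too concentrated.

\section{Related Literature}

The simple equation is due to Lieb (1963). Carlen, Jauslin, and Lieb (2020) proved
that each energy determines one density and one physical solution, and that the
equation reproduces the Lee--Huang--Yang formula at low density. They conjectured
that $\rho\,e(\rho)$ is convex. Carlen, Holzmann, Jauslin, and Lieb (2021) compare
the equation numerically with the many-body problem. Bahri and Jauslin (2026)
treat a hard-core version, which we do not consider.

The closest earlier result is that of Carlen, Jauslin, and Lieb (2021). For radial
$v\ge0$ with $(1+|x|^4)v\in L^1\cap L^2$ and $(1+|x|^3)v\in L^8$, they prove
convexity in the range $e<\sqrt2\,\pi^3/\|v\|_1^2$, and conjecture it at all
densities. Jauslin (2023, Section 8.2) lists intermediate and high densities as
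open. We remove the restriction on $e$, together with the moment and $L^8$
conditions. Carlen, Jauslin, and Lieb (2021) also show that the density increases
with the energy for small and for large $e$. We assume no monotonicity result: the
invertibility needed to define $e(\rho)$ follows from convexity. The linearized
operator used below, and the idea of testing the differentiated equation against
the function that we call $w$, are theirs.

Duffie, Malamud, and Manso (2009) study a similar quadratic
convolution equation for the stationary distribution of information in a search
market. It too is closed by a scalar condition. They solve the quadratic for the
generating function, expand the square root in nonnegative terms, and weigh the
direct effect of a parameter against its feedback. We make a similar comparison at second
order. For the simple equation, the square-root formula goes back to Lieb (1963),
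and its expansion appears in Carlen, Jauslin, Lieb, and Loss (2021). We also use
the classical Beurling--Deny splitting of a sub-Markov form into killing and jumps,
and the bathtub principle (Lieb and Loss (2001), Theorem 1.14).

\section{Model Primitives}

We fix a radial potential $v\ge0$ in $L^1(\R^3)\cap L^2(\R^3)$ that is not almost
everywhere zero. Given an energy $e>0$ and a density $\rho>0$, the simple equation is
\begin{equation}\label{simple}
(-\Delta+4e+v)\,u=v+2e\rho\,u*u,\qquad \frac{2e}{\rho}=\int v\,(1-u).
\end{equation}
A solution is \emph{physical} if it is integrable and $u\le1$. We rely on the
following result of Carlen, Jauslin, and Lieb (2020, Theorems 1.1 and 1.3 and the
accompanying remarks).

\begin{prop}\label{CJL}
There is a continuous function $\rho(e)$ on $(0,\infty)$, tending to $0$ as
$e\to0$ and to $\infty$ as $e\to\infty$, such that \eqref{simple} has a physical
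solution if and only if $\rho=\rho(e)$. This solution is unique and radial, and
satisfies $0\le u\le1$ and $\rho\int u=1$.
\end{prop}

We write
\[
\lambda=4e,\qquad m=\frac1\rho,\qquad g=1-u,\qquad a=\int vg,\qquad
p=\rho u,\qquad s=\frac{vg}{a}.
\]
Thus $m$ is the volume per particle, and $p$ and $s$ are probability densities.
Convolution with $p$ is denoted $P$, and $H=-\Delta+v$.

Our goal is to show that $m''(\lambda)>0$. If $u$ solves \eqref{simple} for
$(v,\lambda,\rho)$, then $u(x/c)$ solves it for
$(c^{-2}v(x/c),c^{-2}\lambda,c^{-3}\rho)$. It is therefore enough to treat
$\lambda=1$ for every $v$. From here on, quantities are evaluated at $\lambda=1$
unless we say otherwise, so that
\begin{equation}\label{geq}
Hg=u-\tfrac12Pu,\qquad 2a\rho=1 .
\end{equation}
In particular, $u$ belongs to the Sobolev space $H^2$.

The Fourier variable is $\xi$, with $k=|\xi|$, and $d\xi$ is Lebesgue measure
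divided by $(2\pi)^3$. Integrals with no differential are over $x\in\R^3$. For
radial integrable $f$ we have $\hat f=\int f e_k$, where $e_k(x)=\sinc(k|x|)$ and
$\sinc t=\sin t/t$. We let $\cX$ be the space of real radial functions $\phi$ for
which there is a constant $\phi(\infty)$ with $\phi-\phi(\infty)\in H^2$. For such
a function, $\hat\phi$ is the transform of $\phi-\phi(\infty)$. On $\cX$, let
\[
Q(\phi,\chi)=\int(\nabla\phi\cdot\nabla\chi+v\phi\chi).
\]
For this and other bilinear forms, we abbreviate $Q(\phi,\phi)$ to $Q(\phi)$.

\section{Stationary Distribution}\label{secstat}

The Fourier transform of \eqref{geq} is
\begin{equation}\label{riccati}
2(1+k^2)\,\hat p-\hat p^{\,2}=\hat s .
\end{equation}
Let $R_0=(1-\Delta)^{-1}$. Then \eqref{riccati} says that $\bar p=R_0p$ solves
$2\bar p=R_0^2s+\bar p*\bar p$. This is the stationary equation of Duffie, Malamud,
and Manso (2009), with types in $\R^3$, unit search effort, unit entry rate, and
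entry distribution $R_0^2s$.

We define
\[
\ell=1-\hat p,\qquad \omega=\frac{k^2\ell}{k^2+\ell},\qquad
S_0=\int\omega\,\hat u^2\,d\xi>0 .
\]
Let $B_{\alpha,\beta}$ be a random variable on $(0,1)$ with density proportional to
$t^{\alpha-1}(1-t)^{\beta-1}$. The first lemma limits the weight of the frequencies
at which $\hat p$ is close to one. The appendices contain the proofs of this and
the subsequent results.

\begin{lemma}\label{fosd}
Let $(d\mu,B)$ be any of the pairs
\[
(\hat p_+^{\,2}\,d\xi,\ B_{3,3}),\qquad (\hat p_+^{\,3}\,d\xi,\ B_{3,4}),\qquad
(\omega\,\hat p_+^{\,2}\,d\xi,\ B_{5,3}).
\]
Under the normalization of $\mu$, the variable $\ell$ first-order dominates $B$.
That is, $\int\varphi(\ell)\,d\mu\le \mathbb E\varphi(B)\int d\mu$ for every
nonincreasing $\varphi$ on $(0,1]$.
\end{lemma}

We next compare $u$ with the solution of the linearized equation. Let
$R=(H+1)^{-1}$ and $\kappa=Rv$. The operator $R$ has a symmetric kernel with
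$0\le R(x,x')\le R_0(x-x')$, and the resolvent identity gives $R1=1-\kappa$. In
particular, $0\le\kappa\le1$. The two solutions are sums of the same nonnegative
terms, with different weights.

\begin{lemma}\label{series}
We have
\[
u=\sum_{n\ge0}2^{-n}(RP)^n\kappa\ \le\ w:=\sum_{n\ge0}(RP)^n\kappa\ \le\ 1 .
\]
Moreover, $w\in H^2$ and $(H+1-P)w=v$.
\end{lemma}

We put
\[
h=1-w,\qquad a_1=\int vh,\qquad G=1-\tfrac12Pu,\qquad \Phi=1-Pw,
\]
so that $g=RG$ and $h=R\Phi$. Lemma \ref{series} gives $h\le g$. The dominance
result supplies a bound in the other direction.

\begin{prop}\label{compare}
Let $b=1-\rho\int u\,Pu$. Then
\[
\tfrac23\le b\le1,\qquad \tfrac23\le G\le1,\qquad
\tfrac35\,b\,G\le\Phi\le G,\qquad \tfrac7{12}\,a\le a_1\le b\,a .
\]
In particular, $\frac35\,b\,g\le h\le g$.
\end{prop}

\section{Comparative Statics}\label{seccomp}

We now vary the energy. The discriminant of \eqref{riccati} vanishes at $k=0$, so
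smoothness requires an argument. Let $\mathcal Y$ be the space of radial $f\in H^2$
with bounded Fourier transform, normed by
$\|\hat f\|_\infty+\|(1+k^2)\hat f\|_2$. Convolution is a continuous product on
$\mathcal Y$.

\begin{prop}\label{analytic}
The maps $\lambda\mapsto\rho\in\R$ and $\lambda\mapsto u\in\mathcal Y$ are real
analytic.
\end{prop}

With primes denoting derivatives in $\lambda$, let
\[
\theta=\rho'/\rho,\qquad y=-p'/\rho,\qquad j=g-\theta-y .
\]

\begin{prop}\label{second}
We have $Hj=(1-P)y$, $\int vj=0$, and
\begin{equation}\label{formula}
\frac{a_1\rho}{2}\,m''=\Big(a_1\theta^2+Q(h,j)\Big)
-\frac\rho2\int\hat w\,\hat y^2\,d\xi .
\end{equation}
Moreover, $Q(g,j)=S_0+S_1$, where
\[
S_1=\int vj^2+\int\frac{(\widehat{vj})^2}{k^2+\ell}\,d\xi .
\]
\end{prop}

The bracket in \eqref{formula} is the direct effect, and the last term is the
feedback effect. If $h$ were a constant multiple of $g$, the direct effect would be
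positive. Proposition \ref{compare} bounds the ratio $h/g$, but $Q$ involves
gradients, so a pointwise bound does not by itself give a sign.

\section{Convexity}\label{secconv}

Our main result is the following.

\begin{theorem}\label{main}
Let $v\ge0$ be a nonzero radial function in $L^1(\R^3)\cap L^2(\R^3)$. Then
$e\mapsto1/\rho(e)$ has a strictly positive second derivative on $(0,\infty)$. The
function $\rho(e)$ has a real-analytic inverse $e(\rho)$, and
\[
\frac{d^2}{d\rho^2}\big(\rho\,e(\rho)\big)>0\qquad\text{for all }\rho>0 .
\]
\end{theorem}

Two estimates lead to the theorem. The first bounds the direct effect from below.

\begin{prop}\label{direct}
We have
\[
a_1\theta^2+Q(h,j)\ \ge\ \frac{3b}5\,(S_0+S_1)-\frac b8\,S_0
-\frac27\int\hat p^{\,2}\hat y^2\,d\xi .
\]
\end{prop}

The second bounds the feedback effect, together with the last error term of the first.

\begin{prop}\label{feedback}
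We have
\[
\int\Big(\frac\rho2\,\hat w+\frac27\,\hat p^{\,2}\Big)\hat y^2\,d\xi\ \le\
\frac{9b}{20}\,S_0+\frac{3b}5\,S_1 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{formula} and the two propositions,
\[
\frac{a_1\rho}2\,m''\ \ge\ \Big(\frac35-\frac18-\frac9{20}\Big)b\,S_0
=\frac b{40}\,S_0>0 .
\]
By scaling, $m''>0$ at every $\lambda$. Since $m$ is positive and tends to zero at
infinity, it follows that $m'<0$ everywhere. By Propositions \ref{CJL} and
\ref{analytic}, $e$ is then an analytic function of $m\in(0,\infty)$, with
$d^2e/dm^2=-m''/(4(m')^3)>0$. Finally,
$d^2(\rho e)/d\rho^2=m^3\,d^2e/dm^2$.
\end{proof}

The pressure is $\rho^2\,de/d\rho=-de/dm$, and the chemical potential is
$d(\rho e)/d\rho$. We therefore have:

\begin{cor}
The pressure and the chemical potential of the simple equation are real-analytic
functions of $\rho$ with strictly positive derivatives. The compressibility is
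positive and finite at every density.
\end{cor}

\newpage
\appendix
\centerline{\LARGE\bf Appendices}

\section{Proofs for Section \ref{secstat}: Stationary Distribution}

We use the elementary bound $|\sinc t|<0.22$ for $t\ge\pi$, which implies
$e_k\ge-\frac14$. Throughout the appendices,
\[
K=\frac{k}{\sqrt{1+k^2}},\qquad L=\frac{k^2+\ell}{1+k^2}=\ell+K^2\hat p,\qquad
\nu=\frac{\hat s}{1+k^2}\le1-K^2 .
\]
Each of the following is a rearrangement of \eqref{riccati}:
\begin{equation}\label{ids}
\begin{gathered}
\ell^2=1-\hat s+2k^2\hat p,\qquad L^2=1-\nu+\nu K^2,\\
\nu=(1+L)\,\hat p,\qquad \nu=1-\ell^2+K^2\hat p^{\,2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{basic}
For $k>0$,
\[
K^2(1+\hat p^{\,2})\le\ell^2,\qquad \ell\le\frac98,\qquad K^2\le\frac54\,\omega,
\qquad k\,\frac{d\ell}{dk}\le\frac{\ell^2}{k^2+\ell}.
\]
In particular, $K\le\ell$, and $(k^2+\ell)^{-1}\in L^2(d\xi)$.
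\end{lemma}

\begin{proof}
Since $\ell^2\ge2k^2\hat p$, we have
$(1+k^2)\ell^2\ge k^2(2\hat p+\ell^2)=k^2(1+\hat p^{\,2})$. If $\ell>1$, then
$\ell^2\le1-\hat s\le\frac54<(\frac98)^2$. Next,
$K^2/\omega=L/\ell\le1+\ell\,\hat p_+\le\frac54$.

The function $t-3\sin t/(2+\cos t)$ vanishes at zero and has derivative
$(1-\cos t)^2/(2+\cos t)^2$. This gives the Cusa--Huygens inequality
$3\sinc t\le2+\cos t$. By dominated convergence, $\hat s$ is continuously
differentiable for $k>0$, and
\[
-k\,\frac{d\hat s}{dk}=\int s\,\big(e_k-\cos(k|x|)\big)\le2(1-\hat s).
\]
The function $k^2+\ell=((1+k^2)^2-\hat s)^{1/2}$ is then also continuously
differentiable. Differentiating the first identity in \eqref{ids}, we get
$2(k^2+\ell)\,k\,d\ell/dk\le2(1-\hat s)+4k^2\hat p=2\ell^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fosd}]
In polar coordinates, $d\mu$ is proportional to $k^n\gamma\,\hat p_+^{\,q}\,dk$, and
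$B=B_{n+1,q+1}$. Here $(n,q,\gamma)$ is $(2,2,1)$, $(2,3,1)$, or
$(4,2,\ell/(k^2+\ell))$. In each case $0<\gamma\le1$ and $k\,d\ell/dk\le\gamma\ell$.

It is enough to treat $\varphi=1_{(0,l]}$ for a dense set of $l\in(0,1)$, so we
may assume that $\{k:\ell(k)=l\}$ is a null set. Let
$\bar\varphi=\mathbb E\varphi(B)$ and
\[
\Psi(t)=t^{-n-1}\int_0^t(\varphi(\tau)-\bar\varphi)\,\tau^n(1-\tau)_+^q\,d\tau .
\]
For $t\le l$, this equals $(1-\bar\varphi)\int_0^1\tau^n(1-t\tau)^q\,d\tau$. For
$t\ge l$, it equals $\bar\varphi\,t^{-n-1}\int_t^\infty\tau^n(1-\tau)_+^q\,d\tau$.
So $\Psi$ is Lipschitz, nonnegative, nonincreasing, and $O((1-t)_+^{q+1})$. For
almost every $k$,
\[
\frac d{dk}\big(k^{n+1}\Psi(\ell)\big)\ \ge\
k^n\gamma\,\big((n+1)\Psi(\ell)+\ell\,\Psi'(\ell)\big)
=k^n\gamma\,(\varphi(\ell)-\bar\varphi)\,\hat p_+^{\,q}.
\]
Because $|\hat p|\le|\nu|\le k^{-2}$, the function $k^{n+1}\Psi(\ell)$ vanishes at
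infinity, as it does at zero. Integration over $k$ gives the result.
\end{proof}

We will use the third pair in the following form. If $\varphi$ is nonincreasing on
$(0,1]$, and $\varphi\le\bar\varphi$ on $(1,\frac98]$, then
\begin{equation}\label{beta}
\int\varphi(\ell)\,\omega\,\hat u^2\,d\xi\le\bar\varphi\,S_0,\qquad\text{where }
\bar\varphi=105\int_0^1\varphi(t)\,t^4(1-t)^2\,dt .
\end{equation}
For example, $\varphi(t)=(1-t)^2$ has $\bar\varphi=\frac16$. With Lemma
\ref{basic}, this gives
\begin{equation}\label{Pu}
\int K^2\hat p^{\,2}\hat u^2\,d\xi\le\frac5{24}\,S_0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{series}]
Equation \eqref{simple} reads $u=\kappa+\frac12RPu$, and $RP$ does not increase the
supremum norm. Iteration gives the first series. The partial sums of the second
are at most $1$ by induction, because $\kappa+R1=1$. They are also bounded by
$\sum_{n\le N}(R_0P)^nR_0v$, whose Fourier transform has modulus at most
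$2\|v\|_1/(k^2+\ell)$. Hence $w\in L^2$, and $w=R(v+Pw)\in H^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $U=\frac12Pu=a\,p*p$, and
\[
\sigma=\frac1\rho\int\hat p^{\,2}\,d\xi,\qquad
J=\frac1\rho\int\hat p^{\,3}\,d\xi,\qquad
\Sigma=\frac1\rho\int\frac{\hat p^{\,2}}{\ell}\,d\xi .
\]
Then $\int u^2=2a\sigma$, $\int uU=aJ$, and $J=1-b\ge0$. By \eqref{geq},
\[
0\le Q(g)=\int g\,(u-U)=a\,(1-2\sigma+J),
\]
so $\sigma\le(2-b)/2$. The first pair in Lemma \ref{fosd} gives
$\int\hat p_+^{\,3}\,d\xi\le\frac12\int\hat p_+^{\,2}\,d\xi$. Hence $J\le\sigma/2$,
and so $b\ge\frac23$. By the Cauchy--Schwarz inequality, $U\le\sigma/2$. Thus
\begin{equation}\label{Glow}
G\ge\frac{2+b}4\ge\frac23 .
\end{equation}

The second pair gives
$\int\hat p_+^{\,3}\ell^{-1}d\xi\le3\int\hat p_+^{\,3}\,d\xi$. Since
$1/\ell=1+\hat p/\ell$,
\[
\int\frac{\hat p_+^{\,2}}\ell\,d\xi\le\int(\hat p_+^{\,2}+3\hat p_+^{\,3})\,d\xi
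\le\int\Big(\frac54\,\hat p_+^{\,2}+\frac52\,\hat p_+^{\,3}\Big)d\xi .
\]
For $-\frac18\le\hat p\le0$ we have $1/\ell\le\frac54+\frac52\hat p$, by convexity
and a check of the endpoints. Therefore,
\begin{equation}\label{Sigma}
\Sigma\le\tfrac54\,\sigma+\tfrac52\,J\le\tfrac58\,(6-5b).
\end{equation}

On $\cX$, consider the nonnegative form
$[\phi,\chi]=Q(\phi,\chi)+\int\ell\,\hat\phi\,\hat\chi\,d\xi$. We have
$(H+1-P)h=0$ and $(H+1-P)g=U$. Checking $\phi\in H^2$ and $\phi=1$ separately, we get
\[
[h,\phi]=a_1\,\phi(\infty),\qquad [g,\phi]=\int U\phi .
\]
So $[h,h]=[h,g]=a_1$ and $[g,g]=ab$. From $[g-h,g-h]\ge0$ we obtain $a_1\le ab$. Also,
\begin{equation}\label{sphere}
\int\ell\,\big(\hat w-\tfrac12\hat u\big)^2d\xi\le
\big[h-\tfrac12g,\ h-\tfrac12g\big]=\frac{ab}4 .
\end{equation}

The function $G-\Phi=P(w-\frac12u)$ is nonnegative by Lemma \ref{series}. By
Fourier inversion, the Cauchy--Schwarz inequality, \eqref{sphere}, and \eqref{Sigma},
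\[
(G-\Phi)^2\le\rho\Sigma\cdot\frac{ab}4\le\frac5{64}\,b\,(6-5b)
\le\frac{45}{512}\,(2-b)^2\le\frac9{100}\,(2-b)^2 .
\]
The third inequality uses $4\cdot2b\,(6-5b)\le(6-3b)^2$. Now
\[
\Big(1-\frac{3b}5\Big)\frac{2+b}4-\frac3{10}\,(2-b)=\frac{(3b-2)(1-b)}{20}\ge0 .
\]
With \eqref{Glow}, this shows that $G-\Phi\le(1-\frac35b)\,G$.

Finally, $a_1=\int Uh=a-\frac12aJ-\int U(w-\frac12u)$. We have
\[
\frac1\rho\int\frac{\hat p^{\,4}}\ell\,d\xi=\Sigma-\sigma-J
\le\tfrac14\,\sigma+\tfrac32\,J\le\sigma,
\]
and $b\sigma\le\frac12$. Since $\hat U=a\hat p^{\,2}$, \eqref{sphere} gives
$|\int U(w-\frac12u)|\le a\,(b\sigma/8)^{1/2}\le a/4$. Hence
$a_1\ge(1-\frac16-\frac14)\,a=\frac7{12}a$.
\end{proof}

\section{Proofs for Section \ref{seccomp}: Comparative Statics}

Because $(H+1-P)w=v$ and $(H+1-P)1=v$, every $\phi\in\cX$ satisfies
\begin{equation}\label{adjoint}
\int w\,(H+1-P)\phi=\int v\phi-a_1\,\phi(\infty).
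\end{equation}

\begin{proof}[Proof of Proposition \ref{analytic}]
Let $\mathcal B$ be the space of bounded continuous radial functions. For
$\lambda>0$ and an arbitrary $g\in\mathcal B$ with $\inf g>0$, put $a=\int vg$,
$s=vg/a$, and $\rho=\lambda/(2a)$. Define $\cU(\lambda,g)\in\mathcal Y$ by
\[
\hat\cU=\frac{2\,\widehat{vg}}
{k^2+\lambda+\sqrt{k^4+2\lambda k^2+\lambda^2(1-\hat s)}}
=\frac1\rho\sum_{n\ge1}c_n\,\hat s^{\,n}\,(1+k^2/\lambda)^{1-2n},
\]
where $1-\sqrt{1-z}=\sum c_nz^n$. The $c_n$ are positive and sum to one, so
$\rho\,\cU$ is a mixture of probability densities. Also,
$(-\Delta+\lambda)\,\cU=vg+\frac12\lambda\rho\,\cU*\cU$. Hence, if
\begin{equation}\label{fixed}
g+\cU(\lambda,g)=1,
\end{equation}
then $1-g$ is the physical solution.

Conversely, the physical solution at $\lambda=1$ satisfies \eqref{fixed}, by
\eqref{riccati} and $\hat p\le1$. It has $\inf g>0$. Indeed,
$g\ge\frac23R1$, and the Feynman--Kac formula and Jensen's inequality give
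\[
R1\ge\int_0^\infty\exp\Big(-t-\int_0^t\|e^{\tau\Delta}v\|_\infty\,d\tau\Big)dt>0,
\]
because $\|e^{\tau\Delta}v\|_\infty\le\tau^{-3/4}\|v\|_2$.

We have $1-\hat s=\int vg\,(1-e_k)\big/\!\int vg$, with $1-e_k\ge0$. A small complex
perturbation of $(\lambda,g)$ therefore multiplies each of the three nonnegative
terms under the square root by a factor that is close to one, uniformly in $k$. It
follows that $\cU$ is analytic, with values in $\mathcal Y\subset\mathcal B$.

At the solution, the derivative of $\cU$ with respect to $g$ maps $\phi$ to the
function with Fourier transform
\[
\frac{\widehat{v\phi}-\hat p^{\,2}\int v\phi}{k^2+\ell}.
\]
For $\|\phi\|_\infty\le1$, the numerators are equicontinuous and bounded in
$L^2\cap L^\infty$. As $(k^2+\ell)^{-1}\in L^2$, these transforms form a relatively
compact subset of $L^1(d\xi)$. So the derivative of the left side of \eqref{fixed}
is the identity plus a compact operator on $\mathcal B$.

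An element $\phi$ of its kernel lies in $H^2$ and satisfies
$(H+1-P)\phi=(\int v\phi)\,p*p$. Since $\int w\,(p*p)=1-a_1/a<1$, \eqref{adjoint}
forces $\int v\phi=0$. Pairing the equation with $\phi$ then gives
$\nabla\phi=0$, so $\phi=0$. The Fredholm alternative and the analytic implicit
function theorem give an analytic branch of solutions of \eqref{fixed} near
$\lambda=1$. By Proposition \ref{CJL}, it is the branch of physical solutions.
Scaling extends the conclusion to every $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
For general $\lambda$, let $f=\rho g/\lambda$. Then \eqref{simple} reads
\[
Hf=p-\tfrac12\,p*p,\qquad \int vf=\tfrac12,\qquad \lambda f=\rho-p .
\]
Differentiating at $\lambda=1$ gives $f'=-\rho j$, $Hj=(1-P)y$, and $\int vj=0$.
Differentiating again, we find that $\phi=\rho''-p''=2f'+f''$ satisfies
\[
(H+1-P)\phi=-2\rho\,Hj-\rho^2\,y*y,\qquad \int v\phi=0,\qquad
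\phi(\infty)=\rho'' .
\]
We have $\int wHj=Q(w,j)=-Q(h,j)$, because $Q(1,j)=\int vj=0$. By \eqref{adjoint},
\[
-a_1\rho''=2\rho\,Q(h,j)-\rho^2\int\hat w\,\hat y^2\,d\xi .
\]
Since $\rho m''=2\theta^2-\rho''/\rho$, this is \eqref{formula}.

Next, $\hat j=-\hat u-\hat y$, so the transform of $Hj=(1-P)y$ is
\begin{equation}\label{yhat}
(k^2+\ell)\,\hat y=\widehat{vj}-k^2\hat u .
\end{equation}
From $g=\theta+j+y$ we get
\[
Q(g,j)=Q(j)+\int y\,Hj=\int vj^2+\int\big(k^2(\hat u+\hat y)^2+\ell\,\hat y^2\big)\,d\xi .
\]
Completing the square in $\hat y$ and using \eqref{yhat}, the last integrand equals
$\omega\hat u^2+(\widehat{vj})^2/(k^2+\ell)$.
\end{proof}

\section{Proofs for Section \ref{secconv}: Convexity}

\subsection{Preliminary estimates}

We have $(k^2+\ell)\hat w=\widehat{vh}=a_1-\int vh\,(1-e_k)$. By Proposition
\ref{compare}, $-\frac14ab\le\widehat{vh}\le ab-\frac35ab\,(1-\hat s)$. Thus
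\begin{equation}\label{what}
-\frac b{8\ell}\ \le\ \rho\,\hat w\ \le\ \frac b2\cdot\frac{2+3\hat s}{5\,(k^2+\ell)}
\ \le\ \frac b{2\ell}.
\end{equation}

The operator $E=R_0-R=R_0vR$ is positive semidefinite and has a nonnegative
symmetric kernel, with $E1=\kappa$. Also,
$\frac23\int\kappa\le\int\kappa G=\int vRG=a$, so
\begin{equation}\label{kmass}
\int\kappa\le\tfrac{18}7\,a_1 .
\end{equation}
The form $E(\phi,\chi)=\int\phi\,E\chi$ is therefore defined and positive
semidefinite on bounded functions, and $E(\phi)\le\int\kappa\phi^2$. For
$\phi\in H^2$, we also have $E(\phi)\le\int(1-K^2)\hat\phi^2\,d\xi$, since
$E\le R_0$. On $\cX$, let
\[
D_0(\phi,\chi)=\int K^2\hat\phi\,\hat\chi\,d\xi,\qquad D=D_0+E .
\]
Then
\begin{equation}\label{DQ}
D(\phi,\chi)=Q(\phi,R\chi).
\end{equation}
For $\phi,\chi\in H^2$, both sides equal $\int\phi\,(1-R)\chi$. If one argument is
$1$, both sides equal the integral of $\kappa$ times the other.

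The next lemma converts pointwise inequalities into inequalities for $D$.

\begin{lemma}\label{jump}
There is a symmetric bilinear form $F$ on $\cX$, with
$|F(\phi)|\le\frac54D_0(\phi)$, such that $D(R\phi,R\chi)\ge F(\phi,\chi)$ whenever
$\phi\ge0$ and $\chi\ge0$.
\end{lemma}

\begin{proof}
Let $T_t(x,x')$ be the kernel of $e^{-tH}$, and define
\begin{gather*}
I_t(\phi,\chi)=\frac12\iint T_t(x,x')\,(\phi(x)-\phi(x'))(\chi(x)-\chi(x'))\,dx\,dx',\\
F=\int_0^\infty\Big(\frac{t^2}2-t\Big)e^{-t}\,I_t\,dt .
\end{gather*}
The kernel $T_t$ is nonnegative and bounded by the heat kernel. Using
$1-e^{-x}\le x/(1+x/2)$ for $x\ge0$, we get
\[
0\le I_t(\phi)\le\int(1-e^{-tk^2})\,\hat\phi^2\,d\xi\le\max(t,2)\,D_0(\phi).
\]
Splitting the integral at $t=2$ gives
$-4e^{-2}D_0(\phi)\le F(\phi)\le9e^{-2}D_0(\phi)$, and $9e^{-2}<\frac54$.

We claim that
\[
D(R\phi,R\chi)=\int\phi\,\chi\,R^2\kappa+F(\phi,\chi),
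\]
which proves the lemma. For $\phi,\chi\in H^2$, the left side is
$\int\phi\,(R^2-R^3)\chi$. The claim then follows from
\[
R^2-R^3=\int_0^\infty\Big(t-\frac{t^2}2\Big)e^{-t}\,T_t\,dt,\qquad
\int\phi\,T_t\chi=\int\phi\,\chi\,T_t1-I_t(\phi,\chi),
\]
and $(R^2-R^3)1=R^2\kappa$. If $\phi=1$, then by \eqref{DQ} both sides equal
$\int\kappa\,R^2\chi$. Symmetry and bilinearity complete the proof.
\end{proof}

\subsection{The direct effect}

\begin{proof}[Proof of Proposition \ref{direct}]
Let
\[
\Omega=\Phi-\tfrac35\,b\,G,\qquad z=R\Omega=h-\tfrac35\,b\,g,\qquad W=Py .
\]
By Proposition \ref{second}, $Q(h,j)=\frac35b\,(S_0+S_1)+Q(z,j)$, and
$j=R(g-\theta-W)$. By \eqref{DQ},
\begin{equation}\label{split}
Q(z,j)=D(z,g)-E(z,\theta+W)-D_0(z,W).
\end{equation}

Proposition \ref{compare} gives $0\le\Omega\le\frac35G$. By Lemma \ref{jump},
\[
D\big(z,\tfrac35g-z\big)\ge F\big(\Omega,\tfrac35G-\Omega\big)
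=\tfrac9{100}F(G)-F\big(\Omega-\tfrac3{10}G\big).
\]
Up to additive constants, $G$ is $-\frac12Pu$, and $\Omega-\frac3{10}G$ is
$Pz-\delta Pu$, where $\delta=\frac3{20}(2b-1)$. We use
\[
\tfrac54D_0(Pz-\delta Pu)\le\tfrac32D_0(Pz)+\tfrac{15}2\,\delta^2D_0(Pu).
\]
We also have $\frac{15}2\delta^2+\frac9{320}\le\frac b5$. (The left side is convex
in $b$, and the inequality holds at $b=\frac23$ and $b=1$.) With \eqref{Pu}, we obtain
\begin{equation}\label{Dzg}
D(z,g)\ge\frac53\Big(E(z)+\int K^2\big(1-\tfrac32\hat p^{\,2}\big)\hat z^2\,d\xi
-\frac b{24}\,S_0\Big).
\end{equation}

Completing the square and using \eqref{kmass},
\begin{align*}
E(z,\theta+W)-\tfrac53E(z)&\le\tfrac3{20}\,E(\theta+W)
\le\tfrac3{20}\Big(\tfrac{70}{27}\,\theta^2\!\int\kappa+\tfrac{70}{43}\,E(W)\Big)\\
&\le a_1\theta^2+\tfrac{21}{86}\int(1-K^2)\,\hat W^2\,d\xi .
\end{align*}
Similarly,
\[
D_0(z,W)\le\int K^2\Big(\frac{5\ell}4\,\hat z^2+\frac{\hat W^2}{5\ell}\Big)d\xi .
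\]
Since $K\le\ell$, the total coefficient of $\hat W^2$ in these two bounds is at most
\[
\frac{21}{86}\,(1-K^2)+\frac K5\le\frac{21}{86}+\frac{86}{2100}<\frac27 .
\]
Substituting these bounds and \eqref{Dzg} into \eqref{split}, we get
\begin{equation}\label{almost}
a_1\theta^2+Q(z,j)\ge-\frac27\int\hat p^{\,2}\hat y^2\,d\xi
-\frac53\Big(\frac b{24}\,S_0+\int K^2\,\Pi(\ell)\,\hat z^2\,d\xi\Big),
\end{equation}
where $\Pi(\ell)=\frac32\hat p^{\,2}+\frac34\ell-1=\frac12-\frac94\ell+\frac32\ell^2$.

The polynomial $\Pi$ is convex, and it is negative at $\frac27$ and at $\frac98$.
So $\Pi(\ell)\le\frac12(1-\frac72\ell)_+$. Where $\ell\le\frac27$, \eqref{what}
gives
\[
\rho\,|\hat z|=\big|\rho\hat w-\tfrac35\,b\,\hat p\big|\le\frac b{2\ell}.
\]
We apply \eqref{beta} to $\varphi(t)=(1-\frac72t)_+/(t^2(1-t)^2)$, taken to be zero
for $t\ge\frac27$. This function is nonincreasing, with $\bar\varphi=\frac{10}{49}$.
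Using $K^2\le\frac54\omega$,
\[
\int K^2\,\Pi(\ell)\,\hat z^2\,d\xi\le\frac54\cdot\frac{b^2}8\cdot\frac{10}{49}\,S_0
\le\frac{25}{784}\,b\,S_0 .
\]
As $\frac53(\frac1{24}+\frac{25}{784})<\frac18$, the result follows from \eqref{almost}.
\end{proof}

\subsection{The feedback effect}

Let
\[
M=\frac{2+3\hat s}{5\,(k^2+\ell)}+\frac{12}7\,\hat p^{\,2}>0,\qquad
\zeta=R_0(vj),\qquad N=\int vj^2+\int(1+k^2)\,\hat\zeta^2\,d\xi .
\]
Since $(1+k^2)(1-L)=\hat p$, we have $S_1=N+\int\hat p\,L^{-1}\hat\zeta^2\,d\xi$.
Therefore,
\begin{equation}\label{S1}
\frac{12}5\,S_1\ge\frac65\,N+\frac65\int\frac{1+k^2+\hat p}L\,\hat\zeta^2\,d\xi .
\end{equation}
We need two lemmas. The first bounds $\hat\zeta$ at low frequencies. Define $r$ by
$\frac{4\pi}3r^3=a$, and let
\[
\nu_0(k)=\max\big\{(1+r^2k^2/10)^{-1},\ \tfrac49\big\}.
\]

\begin{lemma}\label{variance}
We have $|\nu|\le\nu_0$ and $\hat\zeta^2\le\frac32\,aN\,(\nu_0^2-\nu^2)$.
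\end{lemma}

\begin{proof}
Let $\chi=(H+1)j=g-\theta-Py$, a bounded function. Then $\zeta=E\chi$ and
$R_0\chi=j+\zeta$, so $E(\chi)=\int vj\,(j+\zeta)=N$. Because
$\int\zeta=\int vj=0$, we have $\hat\zeta=E(\chi,e_k-\nu)$. By the Cauchy--Schwarz
inequality,
\[
\hat\zeta^2\le N\int\kappa\,(e_k-\nu)^2 .
\]
The radial function $\Gamma=EG=R_0(vg)$ satisfies $\frac23\kappa\le\Gamma\le\kappa\le1$,
$\int\Gamma=a$, and $\int\Gamma e_k=a\nu$. Hence
\[
0\le\int\kappa\,(e_k-\nu)^2\le\frac32\Big(\int\Gamma e_k^2-a\nu^2\Big).
\]
It remains to show that $\int\Gamma e_k^2\le a\nu_0^2$.

Define a positive nonincreasing function $\Theta$ on $[0,\infty)$ by
\[
\Theta(t)=\frac{1-t^2/30}{(1+t^2/10)^3}\quad\text{for }t^2\le\tfrac{25}2,
\]
extended as a constant beyond this range. Its minimum exceeds $\frac1{20}$, so
$\sinc^2t\le\Theta(t)$ for $t\ge\pi$. For $t\le\pi$, the product formula for the
sine gives $\sinc^2t\le e^{-t^2/3}$. In this range $e^{-t^2/3}\le\Theta(t)$,
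because the derivative of $\log\Theta(\sqrt x)+x/3$ is
\[
\frac{x\,(26-x)}{3\,(30-x)(10+x)}\ge0 .
\]
By the bathtub principle, $\int\Gamma e_k^2$ is at most the integral of
$\Theta(k|x|)$ over the ball of radius $r$, which is
$3a\,(rk)^{-3}\int_0^{rk}t^2\,\Theta(t)\,dt$. This is nonincreasing in $k$, and it
equals $a\,(1+r^2k^2/10)^{-2}$ when $r^2k^2\le\frac{25}2$. It is thus at most
$a\nu_0^2$.
\end{proof}

The second lemma is algebraic.

\begin{lemma}\label{algebra}
For $k>0$,
\[
\Lambda:=\frac{(1+k^2)\,M}{1-\nu}-\frac65\cdot\frac{1+k^2+\hat p}L\ \le\
\frac4{15}\cdot\frac{(9\nu-4)_+}{(1-\nu)^{3/2}}.
\]
\end{lemma}

\begin{proof}
We have
\[
15\,L\,(1-\nu)\,\Lambda=15\,(k^2+\ell)\,M-18\,(1-\nu)(1+k^2+\hat p).
\]
By \eqref{ids}, $(k^2+\ell)\,\hat p^{\,2}=\hat s\,\nu L/(1+L)^2$. If $\nu\le0$, this
is at most $|\hat s|/4$. Then $15\,(k^2+\ell)M\le6$, and $\Lambda<0$ because
$\hat p\ge-\frac18$.

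Suppose that $\nu>0$. Then $\nu^2\le\nu\,(1-K^2)=1-L^2$, so by the
arithmetic--geometric mean inequality,
\[
\Big(\frac{\nu L}{(1+L)^2}\Big)^2\le\frac{L^2(1-L)}{(1+L)^3}\le\frac1{27}.
\]
As $\frac{12}7\cdot27^{-1/2}<\frac13$, we get $15\,(k^2+\ell)M\le6+14\hat s$. Using
$\hat s=(1+k^2)\nu$ and $\hat p\ge\nu/2$,
\[
15\,L\,(1-\nu)\,\Lambda\le(9\nu-4)(\nu+3)+(32\nu-18)\,k^2 .
\]
We must bound the right side by $4\,(9\nu-4)_+\,L/\sqrt{1-\nu}$. For
$\nu\le\frac9{16}$ this is clear, because $L^2\ge1-\nu$.

For $\nu>\frac9{16}$, we use $\nu k^2\le K^2\le1-\nu$, and
$\sqrt{1+x}\ge1+\frac25x$ on $[0,1]$, to get
\[
\frac L{\sqrt{1-\nu}}=\Big(1+\frac{\nu K^2}{1-\nu}\Big)^{1/2}\ge
1+\frac25\cdot\frac{\nu^2k^2}{1-\nu}.
\]
It is then enough that $4\nu^2(9\nu-4)\ge5\,(16\nu-9)(1-\nu)$. The difference of
the two sides is
\[
4\nu\,(3\nu-2)^2+(112\nu^2-141\nu+45),
\]
and the last quadratic has discriminant $-279$.
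\end{proof}

\begin{proof}[Proof of Proposition \ref{feedback}]
By \eqref{what} and $b\ge\frac23$, we have
$\frac\rho2\hat w+\frac27\hat p^{\,2}\le\frac b4M$. By \eqref{yhat},
$L\hat y=\hat\zeta-K^2\hat u$. Since $L^2=(1-K^2)(1-\nu)+K^2$, the Cauchy--Schwarz
inequality gives
\[
\hat y^2\le K^2\hat u^2+\frac{(1+k^2)\,\hat\zeta^2}{1-\nu}.
\]
It therefore suffices to prove that
\begin{equation}\label{two}
\int MK^2\hat u^2\,d\xi\le\frac95\,S_0,\qquad
\int\frac{(1+k^2)\,M}{1-\nu}\,\hat\zeta^2\,d\xi\le\frac{12}5\,S_1 .
\end{equation}

For the first inequality, \eqref{ids} and Lemma \ref{basic} give
\[
\frac{(2+3\hat s)\,K^2}{5\,(k^2+\ell)}
=\omega\,\frac{5-3\ell^2+K^2(3\hat p^{\,2}-2)}{5\ell}
\le\omega\Big(\frac1\ell-\frac\ell2\Big),
\]
where we used $3\hat p^{\,2}-2\le\frac12(1+\hat p^{\,2})$. The function
$\varphi(t)=1/t-t/2$ has $\bar\varphi=\frac74-\frac5{16}=\frac{23}{16}$. By
\eqref{beta} and \eqref{Pu}, the first integral in \eqref{two} is at most
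$(\frac{23}{16}+\frac{12}7\cdot\frac5{24})\,S_0\le\frac95S_0$.

By \eqref{S1}, the second inequality follows if
$\int\Lambda_+\hat\zeta^2\,d\xi\le\frac65N$. By the two lemmas, only frequencies
with $\frac49<\nu\le\nu_0$ contribute. For these, write
\[
\nu_0=1-\tfrac59\,t,\qquad \nu=1-\tfrac59\,x,\qquad 0<t\le x<1 .
\]
Since $\nu_0^2-\nu^2\le2\nu_0(\nu_0-\nu)$, Lemma \ref{algebra} gives
\[
\Lambda_+\,(\nu_0^2-\nu^2)\le\frac{8\nu_0}{\sqrt5}\cdot\frac{(1-x)(x-t)}{x^{3/2}}.
\]
Put $q=(x-t)/(1-x)$. Then
\[
\frac{(1-x)(x-t)}{x^{3/2}}=\frac{(1-t)^2\,q}{\sqrt{(t+q)^3(1+q)}}
\le\frac2{\sqrt{27}}\cdot\frac{(1-t)^2}{\sqrt{t\,(1+t)}},
\]
because $(t+q)^3$ is at least $\frac{27}4tq^2$ and at least $\frac{27}4t^2q$.

We now change variables from $k$ to $t$. From $r^2k^2=50t/(9\nu_0)$, the radial
part of the measure $\frac32a\,d\xi$ is
\[
\frac{r^3k^2\,dk}\pi=\frac1{2\pi}\Big(\frac{50}9\Big)^{3/2}t^{1/2}\,\nu_0^{-5/2}\,dt .
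\]
By Lemma \ref{variance} and the last three displays,
\[
\int\Lambda_+\hat\zeta^2\,d\xi\le\frac{2000\sqrt2}{81\pi\sqrt{15}}\;N
\int_0^1\frac{(1-t)^2\,dt}{\sqrt{(1+t)(1-\frac59t)^3}} .
\]
On $[0,1]$ we have $(1-\frac59t)^3\ge1-\frac53t+\frac34t^2$, so
\[
(1+t)\big(1-\tfrac59t\big)^3-(1-t)\ge\frac t{12}\,(4-11t+9t^2)\ge0 .
\]
The last integral is therefore at most $\int_0^1(1-t)^{3/2}\,dt=\frac25$. Finally,
\[
\frac{800\sqrt2}{81\pi\sqrt{15}}<1.15<\frac65,
\]
which completes the proof.
\end{proof}

\newpage
\centerline{\large\bf References}
\setlength{\parindent}{0pt}\setlength{\parskip}{9pt}

Bahri, Mohamed El Hedi, and Ian Jauslin. 2026. ``The Lee-Huang-Yang Formula in the
Hard-Core Simplified Approach to the Bose Gas.'' arXiv:2611.05293.

Carlen, Eric, Markus Holzmann, Ian Jauslin, and Elliott Lieb. 2021. ``Simplified
Approach to the Repulsive Bose Gas from Low to High Densities and Its Numerical
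Accuracy.'' {\it Physical Review A}, {\bf 103:} 053309.

Carlen, Eric, Ian Jauslin, and Elliott Lieb. 2020. ``Analysis of a Simple Equation
for the Ground State Energy of the Bose Gas.'' {\it Pure and Applied Analysis},
{\bf 2:} 659-684.

Carlen, Eric, Ian Jauslin, and Elliott Lieb. 2021. ``Analysis of a Simple Equation
for the Ground State of the Bose Gas II: Monotonicity, Convexity, and Condensate
Fraction.'' {\it SIAM Journal on Mathematical Analysis}, {\bf 53:} 5322-5360.

Carlen, Eric, Ian Jauslin, Elliott Lieb, and Michael Loss. 2021. ``On the
Convolution Inequality $f\ge f\star f$.'' {\it International Mathematics Research
Notices}, {\bf 2021:} 18604-18612.

Duffie, Darrell, Semyon Malamud, and Gustavo Manso. 2009. ``Information Percolation
with Equilibrium Search Dynamics.'' {\it Econometrica}, {\bf 77:} 1513-1574.

Jauslin, Ian. 2023. ``An Introduction to Lieb's Simplified Approach to the Bose
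Gas.'' arXiv:2308.00290.

Lieb, Elliott. 1963. ``Simplified Approach to the Ground-State Energy of an
Imperfect Bose Gas.'' {\it Physical Review}, {\bf 130:} 2518-2528.

Lieb, Elliott, and Michael Loss. 2001. {\it Analysis, Second Edition}. Providence:
American Mathematical Society.

\end{document}
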